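\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The Sparse Ruler Problem and Wichmann's Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
A complete ruler of length $N$ is a subset of $\{0,1,\dots,N\}$ in which every
integer from $1$ to $N$ occurs as a difference. Let $F(N)$ be the least size of
such a set. Wichmann showed in 1963 that $F(N)\le(\sqrt3+o(1))\sqrt N$, and his
rulers have been conjectured to be optimal. We disprove this conjecture by
showing that $F(N)\le\big(\frac{6\sqrt{14}}{13}+o(1)\big)\sqrt N$, where
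$\frac{6\sqrt{14}}{13}<1.72692<\sqrt3$.

Our rulers come from a continuous object, namely three intervals and two point
masses whose autocorrelation is at least $1$ throughout the required range. We
pass from this object to a set of integers, with no asymptotic loss, by
multiplying it by suitable modular sets. The same method shows that the infimum
in the theorem of R\'edei and R\'enyi on unrestricted difference bases is never
attained.
\end{abstract}

\noindent {\bf AMS MSC (2020):}
\begin{itemize}
\item 11B13 Additive bases, including sumsets,
\item 05B10 Combinatorial aspects of difference sets,
\item 11B75 Other combinatorial number theory.
\end{itemize}

\tableofcontents

\section{Introduction}

A set $A$ of integers is a {\em difference basis} for $N$ if each of
$1,2,\dots,N$ is the difference of two elements of $A$. If also
$A\subseteq\{0,1,\dots,N\}$, then $A$ is a {\em complete ruler} of length $N$,
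and its elements are its {\em marks}. How few marks can a long complete ruler
have? We write
\begin{align*}
F(N)&:=\min\{|A|\colon \text{$A$ is a complete ruler of length $N$}\},\\
G(N)&:=\min\{|A|\colon \text{$A$ is a difference basis for $N$}\}.
\end{align*}
Counting pairs gives $\sqrt{2N}\le G(N)\le F(N)$, and an easy construction
(Lemma~\ref{trivial.lem} below) gives $F(N)\le(2+o(1))\sqrt N$.

The ratio $F(N)^2/N$ tends to a limit \cite{ErdosGal,Leech}, and the question of
its value is Problem~170 in the collection \cite{Bloom} of problems of
Erd\H{o}s. Leech \cite{Leech} proved that the limit is at least $2.434$, a bound
later improved very slightly by Bernshteyn and Tait \cite{BT}. In the other
direction, Wichmann \cite{Wichmann} constructed complete rulers with $4r+s+3$
marks and length $4r(r+s+2)+3(s+1)$. The longest of these with $n$ marks has
length $n^2/3+O(n)$, and so the limit is at most $3$. We know of no improvement
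on this since 1963. Extensive computations \cite{Robison,Pegg} support the
conjecture that the limit equals $3$. They also support the stronger ``optimal
ruler conjecture'' \cite{Luschny}, that apart from a few small cases the longest
complete rulers with a given number of marks are Wichmann's.

Our main theorem, proved in Section~\ref{deriving.sec}, shows that both
conjectures are false.

\begin{thm}\label{main.thm}
We have
$$\limsup_{N\to\infty}\frac{F(N)^2}{N}\le\frac{504}{169}<2.98225.$$
Consequently, for every sufficiently large $n$ there is a complete ruler with
$n$ marks and length greater than $0.3353\,n^2$, and no Wichmann ruler with $n$
marks is optimal.
\end{thm}

The approach is modeled on the work of Martin and O'Bryant \cite{MO} on
symmetric subsets. They treat a question about representation functions as a
question about the convolution of a subset of $\R$, and they move between the
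two settings by multiplying a set in an interval by a well-distributed modular
set. Cilleruelo, Ruzsa, and Vinuesa \cite{CRV} completed this program for
generalized Sidon sets. Kravitz \cite{Kravitz} did the same for sets in which
every difference occurs at least $g$ times, relating them to an autocorrelation
problem of Barnard and Steinerberger \cite{BS}. In these works the continuous
problem governs the discrete one only as the multiplicity $g$ tends to infinity.
For rulers we have $g=1$, and the pairs having a given difference must be kept
from duplicating one another's work. We arrange this by recording, along with
the difference of two points, a residue that locates their center of symmetry.

To be precise, let $p$ be an odd prime. A {\em twisted ruler} modulo $p$ with
{\em reach} $m$ is a finite set $\Omega\subseteq\Z\times\Fp$ with the following
property: for every integer $z$ with $|z|\le m$ and every $\ell\in\Fp$, there
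are elements $(x,\lambda)$ and $(x',\lambda')$ of $\Omega$, not necessarily
distinct, such that
\begin{equation}\label{twisted.def}
x-x'=z\qquad\text{and}\qquad\lambda+\lambda'=\ell.
\end{equation}
We call $x$ the {\em position} and $\lambda$ the {\em label} of $(x,\lambda)$.
The twisted ruler is {\em complete} if all of its positions lie between $0$ and
$m$. Positions are subtracted in Eq.~\eqref{twisted.def}, but labels are added.
Nevertheless, twisted rulers can be converted into ordinary ones at no cost.

\begin{thm}\label{transfer.thm}
Let $\alpha,\mu>0$. Suppose that for every large prime $p$ there is a twisted
ruler $\Omega_p$ modulo $p$ with reach $m_p$, where $|\Omega_p|\sim\alpha p$ and
$m_p\sim\mu p$ as $p\to\infty$. Then:
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item $\limsup_{N\to\infty}G(N)^2/N\le\alpha^2/\mu$;
\item if every $\Omega_p$ is complete, then
$\limsup_{N\to\infty}F(N)^2/N\le\alpha^2/\mu$.
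\end{enumerate}
\end{thm}

This theorem also says something about unrestricted difference bases. R\'edei
and R\'enyi \cite{RR} multiplied a difference basis by a Singer difference set
to prove that $\lim G(N)^2/N=\inf_m G(m)^2/m$. We show that no single basis
achieves this infimum.

\begin{thm}\label{unrestricted.thm}
For every integer $m\ge1$,
$$\limsup_{N\to\infty}\frac{G(N)^2}{N}\le
\bigg(1-\frac1{(2m+1)^2}\bigg)\frac{G(m)^2}{m}.$$
\end{thm}

The basis $\{0,1,4,6\}$ gives the bound $\frac{448}{169}\doteq2.6509$ in
Theorem~\ref{unrestricted.thm}. This is smaller than the value $2.6571$ of Golay
\cite{Golay}, but larger than the value $2.6390$ found by computer search in
\cite{GGTW}.

We remark on the origin of the other ingredients. Our last step is the
multiplication by a Singer set \cite{Singer} introduced in \cite{RR}. The use of
lines in different directions as complementary summands is familiar from the
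additive bases of Mrose \cite{Mrose} and Kohonen \cite{Kohonen}. The transfer of
constructions from $\Fp^2$ to $\Z$ goes back to Erd\H{o}s and Tur\'an \cite{ET},
and a nearly lossless version for large multiplicities appears in \cite{CRV}.
The published results that we need are Singer's theorem, Weil's bound for
exponential sums, Weyl's criterion, and the fact that the ratio of consecutive
primes tends to $1$.

\section{Constructions of Twisted Rulers}

Section~\ref{notation.sec} introduces the two kinds of pieces from which our
twisted rulers are built. A two-piece example in Section~\ref{basic.sec} already
matches Wichmann's constant, and the five-piece example in
Section~\ref{main.sec} beats it. Section~\ref{lengthening.sec} contains the
construction needed for Theorem~\ref{unrestricted.thm}.

\subsection{Notation}\label{notation.sec}

Until Section~\ref{questions.sec}, the symbols $[u,v]$, $[u,v)$, and $(u,v]$
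denote intervals of integers. We say that $\Omega$ {\em serves} the integer $z$
if Eq.~\eqref{twisted.def} can be solved for every $\ell\in\Fp$. Exchanging the
two elements shows that $\Omega$ serves $z$ if and only if it serves $-z$, so we
need only consider $z\ge0$.

The {\em column} at an integer $t$ is the set $\{t\}\times\Fp$. The {\em run} on
an interval $I$ with {\em phase} $\psi\in\Z$ is the set
$$\{(x,\,x+2\psi\bmod p)\colon x\in I\}.$$
Given an ordered pair of runs $(I,\psi)$ and $(I',\psi')$, possibly equal, we
define their {\em arc} at $z$ to be the interval
\begin{equation}\label{arc.def}
\big(I\cap(I'+z)\big)+\psi+\psi'.
\end{equation}

\begin{lem}\label{serve.lem}
A set $\Omega\subseteq\Z\times\Fp$ serves $z$ in either of the following cases:
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item $\Omega$ contains the column at $t$ and a run on $I$, where $t-z\in I$;
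\item the arcs at $z$ of some pairs of runs in $\Omega$ together meet every
residue class modulo $p$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, pair the element of the run in position $t-z$ with each of
the $p$ elements of the column. In the second case, a point
$x\in I\cap(I'+z)$ gives elements in positions $x$ and $x-z$ whose labels add to
$2(x+\psi+\psi')-z$. Since $p$ is odd, the map $w\mapsto2w-z$ permutes $\Fp$.
\end{proof}

In particular, a single pair of runs serves $z$ when $|I\cap(I'+z)|\ge p$. To
check this condition, note that $[u,v)\cap[u',v')$ has at least $p$ elements
exactly when each of $v-u$, $v'-u'$, $v-u'$, and $v'-u$ is at least $p$.

\subsection{The Basic Example}\label{basic.sec}

Let $\Omega$ consist of a run on $[0,2p)$, with any phase, and the column at
$3p$. The run paired with itself serves every $z\in[0,p]$, and the column paired
with the run serves every $z\in(p,3p]$. Thus $\Omega$ is a complete twisted
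ruler with $3p$ elements and reach $3p$. Theorem~\ref{transfer.thm} with
$\alpha=\mu=3$ now recovers Wichmann's bound $\limsup F(N)^2/N\le3$.

The twist is essential here. Had we subtracted the labels, the run paired with
itself would have produced only one label for each $z$.

\subsection{The Main Construction}\label{main.sec}

To do better we use three runs. Their phases are chosen so that when one arc
shrinks below length $p$, another grows to fill exactly the residues that have
been vacated.

\begin{prop}\label{main.prop}
Let $p$ be an odd prime and let $a\ge p$ be an integer. There is a complete
twisted ruler modulo $p$ with $3a+3p$ elements and reach $13a-p$.
\end{prop}

\begin{proof}
Let $\Omega$ be the union of the columns at $12a-p$ and $13a-p$ and the three
runs
\begin{align*}
I_0&=[0,a), & I_1&=[2a,3a), & I_2&=[8a-p,\,9a),\\
\psi_0&=a, & \psi_1&=0, & \psi_2&=-3a.
\end{align*}
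These five pieces are disjoint, their positions lie in $[0,13a-p]$, and
$$|\Omega|=a+a+(a+p)+2p=3a+3p.$$
The following table covers $[0,13a-p]$ by eight ranges and names the pieces
that serve each one.
\begin{center}
\begin{tabular}{cll}
 & range of $z$ & pieces\\ \hline
1 & $[0,\,a]$ & $(I_2,I_2)$\\
2 & $[a,\,a+p]$ & $(I_2,I_2)$ and $(I_1,I_0)$\\
3 & $[a+p,\,3a-p]$ & $(I_1,I_0)$\\
4 & $(3a-p,\,5a]$ & the columns and $I_2$\\
5 & $[5a,\,7a-p]$ & $(I_2,I_1)$\\
6 & $[7a-p,\,7a]$ & $(I_2,I_1)$ and $(I_2,I_0)$\\
7 & $[7a,\,9a-p]$ & $(I_2,I_0)$\\
8 & $(9a-p,\,13a-p]$ & the columns and $I_1$, $I_0$
\end{tabular}
\end{center}

In rows 1, 3, 5, and 7 a single arc suffices. Indeed, in the respective ranges,
\begin{align*}
|I_2\cap(I_2+z)|&=a+p-z,\\
|I_1\cap(I_0+z)|&=\min\{z-a,\ 3a-z\},\\
|I_2\cap(I_1+z)|&=\min\{a,\ z-5a+p,\ 7a-z\},\\
|I_2\cap(I_0+z)|&=\min\{a,\ z-7a+p,\ 9a-z\},
\end{align*}
and each of these is at least $p$.

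For rows 4 and 8 we use Lemma~\ref{serve.lem}(i). The two columns paired with
$I_2$ serve $(3a-p,4a]$ and $(4a-p,5a]$. Paired with $I_1$ they serve
$(9a-p,10a-p]$ and $(10a-p,11a-p]$. Paired with $I_0$ they serve
$(11a-p,12a-p]$ and $(12a-p,13a-p]$.

In row 2 we have $a\le z\le a+p\le2a$, and so
$$I_2\cap(I_2+z)=[8a-p+z,\,9a),\qquad I_1\cap(I_0+z)=[2a,\,a+z).$$
Adding $2\psi_2=-6a$ and $\psi_1+\psi_0=a$, respectively, gives the arcs
$[2a+z-p,\,3a)$ and $[3a,\,2a+z)$. Their union consists of $p$ consecutive
integers.

Finally, in row 6 we have $6a\le7a-p\le z\le7a\le8a-p$, and so
$$I_2\cap(I_1+z)=[2a+z,\,9a),\qquad I_2\cap(I_0+z)=[8a-p,\,a+z).$$
Adding $\psi_2+\psi_1=-3a$ and $\psi_2+\psi_0=-2a$, respectively, gives the arcs
$[z-a,\,6a)$ and $[6a-p,\,z-a)$. Again their union consists of $p$ consecutive
integers, and Lemma~\ref{serve.lem}(ii) completes the proof.
\end{proof}

If $a\sim\theta p$ with $\theta\ge1$, then the quantity $\alpha^2/\mu$ of
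Theorem~\ref{transfer.thm} equals $9(\theta+1)^2/(13\theta-1)$. This is $3$ at
$\theta=1$, and it decreases until $\theta=\frac{15}{13}$. Taking
$a=\lceil15p/13\rceil$, we obtain the following.

\begin{cor}\label{main.cor}
There are complete twisted rulers satisfying the hypotheses of
Theorem~\ref{transfer.thm} with $\alpha=\frac{84}{13}$ and $\mu=14$, so that
$\alpha^2/\mu=\frac{504}{169}$.
\end{cor}

\subsection{Lengthening a Difference Basis}\label{lengthening.sec}

Any difference basis can be made into a twisted ruler by replacing each of its
elements with a run. It pays to make the runs a little longer than $p$.

\begin{prop}\label{lengthening.prop}
Let $T$ be a difference basis for $m$, let $p$ be an odd prime, and let $g\ge0$
be an integer. There is a twisted ruler modulo $p$ with $|T|(p+g)$ elements and
reach $m(p+2g)+g$.
\end{prop}

\begin{proof}
Set $P:=p+2g$, and for each $t\in T$ take the run on $tP+[0,p+g)$ with phase
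$-gt$. Suppose that $t,t'\in T$ and $t-t'=d$. The two phases add to $gd-2gt$,
and $tP\equiv2gt\pmod p$. Hence the arc of this pair of runs at $z$ is congruent
modulo $p$ to
$$gd+\Big([0,p+g)\cap\big([0,p+g)+z-dP\big)\Big).$$

Now let $0\le z\le mP+g$, and write $z=dP+w$ with $0\le w<P$, so that
$0\le d\le m$. A pair with difference $d$ contributes the arc $gd+[w,p+g)$,
which has at least $p$ elements if $w\le g$. If $w>g$ then $d<m$, and a pair
with difference $d+1$ contributes the arc
$$g(d+1)+[0,w-g)=gd+[g,w).$$
The two arcs together contain $gd+[g,p+g)$, and so Lemma~\ref{serve.lem}(ii)
applies.
\end{proof}

\section{From Twisted Rulers to Sets of Integers}

The proof of Theorem~\ref{transfer.thm} has three steps. In
Section~\ref{untwisting.sec} we turn one twisted ruler into many subsets of
$\Fp^3\times\Z$, any two of which have a full set of differences. In
Sections~\ref{spacer.sec} and~\ref{folding.sec} we absorb the three finite
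coordinates into the integer coordinate, taking care that the carries cost
almost nothing. In Section~\ref{deriving.sec} we merge the resulting sets into
one.

Let $H$ be a finite abelian group and $K\ge2$ an integer. A {\em $K$-system over
$H$} with {\em reach} $m$ is a sequence $B_1,\dots,B_K$ of finite subsets of
$H\times\Z$ such that
$$B_i-B_j\supseteq H\times[-m,m]\qquad\text{whenever }i\ne j.$$
Its {\em size} is $\max_i|B_i|$. We say that a $K$-system, or a twisted ruler,
has {\em span} $s$ if the integer coordinates of all of its elements lie in
$[0,s]$. Nothing is required of the sets $B_i-B_i$.

\subsection{Turning Sums into Differences}\label{untwisting.sec}

The tangent vectors at two points of a parabola have opposite components across
the chord joining those points. This change of sign is what removes the twist.

\begin{prop}\label{untwisting.prop}
Let $\Omega$ be a twisted ruler modulo $p$ with reach $m$ and span $s$, and let
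$2\le K\le p$. There is a $K$-system over $\Fp^3$ with reach $m$, span $s$, and
size at most $p|\Omega|$.
\end{prop}

\begin{proof}
Choose distinct $t_1,\dots,t_K\in\Fp$, set $\gamma_i:=(1,t_i,t_i^2)$ and
$\tau_i:=(0,1,2t_i)$, and define
$$B_i:=\big\{(u\gamma_i+\lambda\tau_i,\ x)\colon u\in\Fp,\
(x,\lambda)\in\Omega\big\}.$$
The assertions about size and span are clear. Fix $i\ne j$, and consider the
linear form
$$\phi(w_0,w_1,w_2):=w_2-(t_i+t_j)w_1+t_it_jw_0.$$
Its kernel is the plane spanned by the independent vectors $\gamma_i$ and
$\gamma_j$, while
$$\phi(\tau_i)=t_i-t_j,\qquad\phi(\tau_j)=-(t_i-t_j).$$

Given $w\in\Fp^3$ and $z\in[-m,m]$, choose
$(x,\lambda),(x',\lambda')\in\Omega$ with $x-x'=z$ and
$\lambda+\lambda'=\phi(w)/(t_i-t_j)$. Then
$\phi(w-\lambda\tau_i+\lambda'\tau_j)=0$, and therefore
$w-\lambda\tau_i+\lambda'\tau_j=u\gamma_i-u'\gamma_j$ for some $u,u'\in\Fp$.
This shows that $(w,z)\in B_i-B_j$.
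\end{proof}

\subsection{Some Useful Lattices}\label{spacer.sec}

When two numbers are subtracted digit by digit, each digit may borrow from the
next. We shall insulate the digits from one another by inserting sets whose
differences occur in consecutive pairs. These sets come from lines in $\Fq^2$
with carefully chosen slopes, and to find the slopes we use Weil's bound
\cite{Weil} in the following form (see \cite{MM}). If $q$ is prime and
$f\in\Fq(X)$ is a nonconstant quotient of polynomials of degree at most $D<q$,
then
\begin{equation}\label{weil.eq}
\sum_x e^{2\pi if(x)/q}=O_D(\sqrt q),
\end{equation}
where the sum is over those $x\in\Fq$ that are not poles of $f$.

\begin{lem}\label{slopes.lem}
Let $K\ge2$ and $\eta>0$. For every sufficiently large prime $q$ there are
distinct nonzero $s_1,\dots,s_K\in\Fq$ such that, whenever $i\ne j$, each of
$$\frac1{s_i-s_j},\qquad\frac{s_i}{s_i-s_j},\qquad\frac{s_j}{s_i-s_j},\qquad
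\frac{s_is_j}{s_i-s_j}$$
is represented by an integer of absolute value at most $\eta q$.
\end{lem}

\begin{proof}
Choose $(s_1,\dots,s_K)$ uniformly among the $K$-tuples of distinct nonzero
elements of $\Fq$. Consider the point of $(\R/\Z)^{3\binom K2}$ whose
coordinates are $1/q$ times integer representatives of
$$\frac1{s_i-s_j},\qquad\frac{s_i}{s_i-s_j},\qquad\frac{s_is_j}{s_i-s_j}
\qquad(i<j).$$
We claim that this point becomes equidistributed as $q\to\infty$. By Weyl's
criterion, it suffices to show that the average of $e^{2\pi if/q}$ tends to $0$
for each function
$$f=\sum_{i<j}\frac{a_{ij}+b_{ij}s_i+c_{ij}s_is_j}{s_i-s_j}$$
whose coefficients are fixed integers, not all zero.

Choose $i<j$ with $(a_{ij},b_{ij},c_{ij})\ne(0,0,0)$, and fix all of the
variables except $s_i$. As a function of $s_i$, the expression $f$ is a quotient
of polynomials of degree less than $K$, and its residue at $s_i=s_j$ is
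$a_{ij}+b_{ij}s_j+c_{ij}s_j^2$. For large $q$, this residue vanishes for at most
two values of $s_j$, and these occur with probability $O(1/q)$. For all other
values of $s_j$ the function is nonconstant. Only $K$ values of $s_i$ are
excluded, so Eq.~\eqref{weil.eq} shows that the average over $s_i$ is
$O_K(q^{-1/2})$. This proves the claim.

For large $q$, therefore, some tuple has all of these coordinates within
$\eta/2$ of $0$. The remaining quantities in the statement are obtained from
these by changing signs and by the identity
$s_j/(s_i-s_j)=s_i/(s_i-s_j)-1$.
\end{proof}

\begin{lem}\label{spacer.lem}
Let $K\ge2$ and $0<\e<1$. There are a positive integer $M$ and sets
$P_1,\dots,P_K\subseteq[0,2M]$, each with at most $(1+\e)\sqrt M$ elements, that
have the following property. Whenever $i\ne j$, every residue class modulo $M$
contains an integer $d$ such that both $d$ and $d+1$ belong to $P_i-P_j$.
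\end{lem}

\begin{proof}
Set $\eta:=\e/13$, let $q$ be a large prime, and take $s_1,\dots,s_K$ from
Lemma~\ref{slopes.lem}. Put $M:=q^2$ and $L:=\lceil2\eta q\rceil+2$, and define
$$\Lambda_i:=\{(x,y)\in\Z^2\colon y\equiv s_ix\pmod q\},\qquad
\nu(x,y):=x+qy,$$
$$P_i:=\nu\big(\Lambda_i\cap[0,q+2L)^2\big).$$
For large $q$ we have $2L\le q$ and $P_i\subseteq[0,2M]$. Any $q$ consecutive
lattice points in a row or column of $\Z^2$ include exactly one point of
$\Lambda_i$. Hence $\Lambda_i$ has $q$ points in $[0,q)^2$, and at most $2L$
points in each of the three remaining rectangles of $[0,q+2L)^2$. It follows
that $|P_i|\le q+6L\le(1+\e)q$ for large $q$.

Fix $i\ne j$, and write $e_1=(1,0)$ and $e_2=(0,1)$. By Lemma~\ref{slopes.lem}
there are integer vectors $v_1,v_2$, with coordinates at most $\eta q$ in
absolute value, such that
$$v_1\equiv\frac{-1}{s_i-s_j}\,(s_j,\ s_is_j),\qquad
v_2\equiv\frac1{s_i-s_j}\,(1,\ s_i)\pmod q.$$
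Both vectors lie in $\Lambda_i$. Moreover,
$$v_1-e_1\equiv\frac{-1}{s_i-s_j}\,(s_i,\ s_is_j),\qquad
v_2-e_2\equiv\frac1{s_i-s_j}\,(1,\ s_j)\pmod q,$$
and these lie in $\Lambda_j$. Given a pair
$(w,w')\in\Lambda_i\times\Lambda_j$, let {\em move $k$} replace it by
$(w+v_k,\ w'+v_k-e_k)$. The new pair is again in $\Lambda_i\times\Lambda_j$.
Move 1 increases $\nu(w)-\nu(w')$ by $1$, and move 2 increases it by $q$.
Neither move changes any coordinate by more than $\eta q+1$.

Now consider the residue class of $a+qb$, where $a,b\in[0,q)$. The vectors $e_1$
and $e_2$ lie in $\Lambda_i-\Lambda_j$, and both lattices contain $q\Z^2$. We
can therefore find $w\in\Lambda_i$ and $w'\in\Lambda_j$, both in $[L,L+q)^2$,
with $w-w'\equiv(a,b)\pmod q$. The first coordinate of $w-w'$ is either $a$ or
$a-q$. In the first case $\nu(w)-\nu(w')\equiv a+qb\pmod M$, and in the second
case this congruence holds after we apply move 2. Let $d$ be the resulting value
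of $\nu(w)-\nu(w')$. Applying move 1 then gives the value $d+1$. At most two
moves have been made, and $2(\eta q+1)\le L$, so all of the points involved lie
in $[0,q+2L)^2$. Thus $d$ and $d+1$ both belong to $P_i-P_j$.
\end{proof}

\subsection{Removing the Finite Coordinates}\label{folding.sec}

In this section $K$ and $\e$ are fixed, and $M$ and $P_1,\dots,P_K$ are as in
Lemma~\ref{spacer.lem}. It is important that they do not depend on $p$.

\begin{lem}\label{folding.lem}
Suppose that there is a $K$-system over $H\times\Fp$ with reach $m\ge3$, span
$s$, and size $b$. Then there is a $K$-system over $H$ with reach $pM(m-3)$,
span $pM(s+3)$, and size at most $(1+\e)\sqrt M\,b$.
\end{lem}

\begin{proof}
Let $B_1,\dots,B_K$ be the given system. Identify $\Fp$ with $[0,p)$, and set
$$B_i':=\big\{(h,\ c+p\sigma+pMx)\colon(h,c,x)\in B_i,\ \sigma\in P_i\big\}.$$
The bounds on the size and span follow at once.

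Let $i\ne j$, let $h_0\in H$, and let $|n|\le pM(m-3)$. Write $n=c_0+pn_1$ with
$c_0\in[0,p)$, so that $|n_1|\le M(m-3)$. By Lemma~\ref{spacer.lem} there is an
integer $d\equiv n_1\pmod M$ with $d,d+1\in P_i-P_j$. Since $|d|\le2M$, the
integer $z:=(n_1-d)/M$ satisfies $|z|\le m$. We may therefore choose
$(h,c,x)\in B_i$ and $(h',c',x')\in B_j$ with
$$h-h'=h_0,\qquad c-c'\equiv c_0\pmod p,\qquad x-x'=z.$$
If $c-c'=c_0$, choose $\sigma\in P_i$ and $\sigma'\in P_j$ with
$\sigma-\sigma'=d$. Otherwise $c-c'=c_0-p$, and we choose them with
$\sigma-\sigma'=d+1$. In both cases
$$(c-c')+p(\sigma-\sigma')+pM(x-x')=c_0+pd+pMz=n,$$
and so $(h_0,n)\in B_i'-B_j'$.
\end{proof}

\begin{cor}\label{integer.cor}
Let $p\ge K$, and let $\Omega$ be a twisted ruler modulo $p$ with reach $m\ge9$
and span $s$. Set $Q:=(pM)^3$. There are sets
$B_1,\dots,B_K\subseteq[0,Q(s+9)]$ such that
$$|B_i|\le(1+\e)^3M^{3/2}p\,|\Omega|\qquad\text{and}\qquad
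B_i-B_j\supseteq[-Q(m-9),\,Q(m-9)]$$
for all $i\ne j$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{untwisting.prop}, and then apply
Lemma~\ref{folding.lem} three times. The final reach is
$Qm-3Q-3(pM)^2-3pM\ge Q(m-9)$, and similarly the final span is at most $Q(s+9)$.
\end{proof}

\subsection{Deriving the Upper Bounds}\label{deriving.sec}

A few differences will be missed by the main part of our set. We supply them
with the standard construction.

\begin{lem}\label{trivial.lem}
If $0\le u\le N$, then there is a set $C\subseteq[0,N]$ with
$|C|\le2\sqrt{u+1}+2$ and $C-C\supseteq[N-u,N]$. In particular,
$F(N)\le2\sqrt{N+1}+2$.
\end{lem}

\begin{proof}
Set $h:=\lceil\sqrt{u+1}\,\rceil$ and
$C:=[0,h)\cup\{N-jh\colon0\le j\le u/h\}$. If $d\in[N-u,N]$, write $N-d=jh+i$
with $i\in[0,h)$. Then $0\le j\le u/h$ and $d=(N-jh)-i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer.thm}]
Fix $0<\e<1$ and a prime $k$, and set $K:=k+1$ and $n:=k^2+k+1$. By Singer's
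theorem \cite{Singer}, there are $\delta_1,\dots,\delta_K\in[0,n)$ such that
every nonzero residue modulo $n$ has the form $\delta_i-\delta_j$ with $i\ne j$.
Let $M$ be the integer provided by Lemma~\ref{spacer.lem} for these values of
$K$ and $\e$. In what follows, asymptotic notation refers to $N\to\infty$ with
$\e$ and $k$ fixed.

Given a large integer $N$, let $p$ be the largest prime for which
\begin{equation}\label{choice.eq}
n\big((pM)^3(m_p+9)+1\big)\le N,
\end{equation}
and set $Q:=(pM)^3$. The left-hand side of \eqref{choice.eq} is asymptotic to
$\mu nM^3p^4$, and the ratio of consecutive primes tends to $1$. Hence
\begin{equation}\label{N.eq}
N\sim nQm_p\sim\mu nM^3p^4.
\end{equation}
Translating the positions if necessary, we may assume that those of $\Omega_p$
are nonnegative. Let $B_1,\dots,B_K$ be the sets obtained from $\Omega_p$ in
Corollary~\ref{integer.cor}, and define
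$$A_1:=\bigcup_{i=1}^K(\delta_i+nB_i),\qquad N':=n\big(Q(m_p-9)-1\big).$$

Suppose that $1\le d\le N'$ and $n\nmid d$. Choose $i\ne j$ with
$d\equiv\delta_i-\delta_j\pmod n$. The integer $(d-\delta_i+\delta_j)/n$ has
absolute value at most $Q(m_p-9)$, and so it belongs to $B_i-B_j$. Thus
$d\in A_1-A_1$.

By Lemma~\ref{trivial.lem}, there is a complete ruler of length
$\lfloor N/n\rfloor$ with at most $2\sqrt{N/n}+O(1)$ marks. Let $A_2$ be its
dilate by $n$, so that $A_2\subseteq[0,N]$ and $A_2-A_2$ contains all multiples
of $n$ in $[1,N]$. Also $0\le N-N'=o(N)$ by Eqs.~\eqref{choice.eq}
and~\eqref{N.eq}. The same lemma therefore gives a set $A_3\subseteq[0,N]$ with
$o(\sqrt N)$ elements whose differences include $[N',N]$.

The set $A:=A_1\cup A_2\cup A_3$ is a difference basis for $N$. If $\Omega_p$ is
complete, then it has span $m_p$, and the inequality~\eqref{choice.eq} shows
that $A_1\subseteq[0,N]$. In that case $A$ is a complete ruler of length $N$.
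Finally, by Corollary~\ref{integer.cor} and Eq.~\eqref{N.eq},
\begin{align*}
|A|&\le K(1+\e)^3M^{3/2}(\alpha+o(1))p^2+2\sqrt{N/n}+o(\sqrt N)\\
&=\bigg((1+\e)^3\frac K{\sqrt n}\cdot\frac\alpha{\sqrt\mu}
+\frac2{\sqrt n}+o(1)\bigg)\sqrt N.
\end{align*}
Since $K/\sqrt n\to1$ as $k\to\infty$, both parts of the theorem follow on
letting $\e\to0$ and $k\to\infty$.
\end{proof}

The other two theorems are now immediate.

\begin{proof}[Proof of Theorem~\ref{main.thm}]
The first assertion follows from Theorem~\ref{transfer.thm}(ii) and
Corollary~\ref{main.cor}. Since $\frac{169}{504}>0.33531$, we have
$F(\lceil0.33531n^2\rceil)\le n$ for all large $n$, and adding marks to a
complete ruler keeps it complete. On the other hand, a Wichmann ruler with
$n=4r+s+3$ marks has length
$$4r(n-3r-1)+3(s+1)\le\tfrac13n^2+3n,$$
which is less than $0.3353\,n^2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unrestricted.thm}]
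Apply Proposition~\ref{lengthening.prop} with $|T|=G(m)$ and
$g=\lfloor p/(2m+1)\rfloor$. The hypotheses of Theorem~\ref{transfer.thm}(i)
then hold with $\alpha=\frac{2m+2}{2m+1}G(m)$ and $\mu=m+1$, and
$$\frac{\alpha^2}\mu=\frac{4(m+1)}{(2m+1)^2}\,G(m)^2
=\bigg(1-\frac1{(2m+1)^2}\bigg)\frac{G(m)^2}m.\qedhere$$
\end{proof}

\section{Some Remaining Questions}\label{questions.sec}

In this section intervals are intervals of real numbers.

\subsection{The Value of the Limit}

We have not determined $\lim F(N)^2/N$, which is now known to lie between
$2.434$ and $2.98225$. The twisted ruler of Proposition~\ref{main.prop} was
found by hand, and we see no reason for it to be optimal. Once the order in
which the pairs of pieces serve the integers has been chosen, the endpoints of
the pieces are subject to linear inequalities and the phases to linear
congruences. A machine search through configurations with more pieces should
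therefore be practical, both for $F(N)$ and for $G(N)$.

\subsection{The Continuous Problem}

Let $\kappa$ be the infimum of the squared total mass of a positive measure on
$[0,1]$ whose autocorrelation dominates Lebesgue measure on $[-1,1]$. Rescaling
complete rulers and passing to a weak limit shows that
$\kappa\le\lim F(N)^2/N$. Up to scaling, the measure behind
Theorem~\ref{main.thm} is Lebesgue measure on
$$[0,\theta]\cup[2\theta,3\theta]\cup[8\theta-1,9\theta],
\qquad\theta=\tfrac{15}{13},$$
together with unit masses at $12\theta-1$ and $13\theta-1$. Is it true that
$\lim F(N)^2/N=\kappa$? By Theorem~\ref{transfer.thm}, it would suffice to
supply nearly extremal measures with suitable labels. We can do this only for
measures of a rather special shape.

\subsection{Limitations of the Construction}

Our gain over Wichmann is about three marks in a thousand, while the sets
$A_2$ and $P_i$ introduce losses that become small only when $K$ and $q$ are
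large. The rulers that we produce are therefore extremely long, and they do not
conflict with the computations in \cite{Robison,Pegg}. It would be interesting
to know the least number of marks for which some complete ruler, beyond the
known small exceptions, is longer than all of Wichmann's.

\end{document}
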